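# Nonlocal bifurcation of multi-humped third-harmonic solitons: exact reduction, multiplicity and instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a planar Kerr waveguide with third-harmonic generation supports two-wave solitons with any number $N$ of widely separated humps, on both sides of the mismatch value $\alpha=9$. This nonlocal bifurcation was previously known only from numerical continuation, for $N=2,3,5,7$. We reduce it to an algebraic lattice equation with no free parameters and obtain (i) explicit hump amplitudes and spacings; (ii) more than $1.21^N$ solitons on each side of $\alpha=9$, all asymmetric when $N$ is even, which proves a conjecture of Kolossovski *et al.*; and (iii) linear instability of every two-wave soliton sufficiently close to the bifurcation.

## I. Introduction and Model

A beam in a Kerr medium that is phase matched to its third harmonic can trap itself together with that harmonic. Sammut, Buryak and Kivshar [1] derived the model for this process and studied its fundamental solitons and their stability. Rigorous results on ground states have followed [2].

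Much less is known about higher-order solitons. Kolossovski *et al.* [3] found numerically that planar families with three, five and seven humps split into infinitely separated one-wave solitons, always at the mismatch $\alpha=9$. They also found asymmetric two-humped solitons, and conjectured that asymmetric families bifurcate for every even number of humps. The mechanism and the stability were left open. Since some of the humps cannot exist in isolation, they suggested that such solitons might be stable.

Related bifurcations have been treated by formal tail matching [4,5], and rigorously at resonances and orbit flips [6]. Instability of multi-humped waves is known in several other coupled systems [6,7]. There is also a theory of transverse homoclinic loops that approach a saddle along its non-leading directions [8]. The loop relevant here is both non-leading and non-transverse, and to our knowledge no earlier theorem covers it. In this work we establish the bifurcation for every number of humps, prove the conjecture, and settle the stability question near $\alpha=9$.

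The model is

$$
\begin{aligned}
iu_z+u_{xx}-u+\left(\tfrac19|u|^2+2|w|^2\right)u+\tfrac13\bar u^2w&=0,\\
i\sigma w_z+w_{xx}-\alpha w+\left(9|w|^2+2|u|^2\right)w+\tfrac19u^3&=0,
\end{aligned}\tag{1}
$$

where $u$ and $w$ are the first and third harmonics and $\sigma>0$ is arbitrary. By a *soliton* we mean a real, nonzero, $z$-independent solution $U=(u,w)\in H^1(\mathbb R)$. It is a *two-wave* soliton if $u\not\equiv0$.

Put $U=\sqrt{\alpha/9}\,\tilde U(\sqrt{\alpha/9}\,x,\alpha z/9)$ and drop the tilde. This changes none of the leading-order formulas below. Equations (1) become $i\Sigma U_z=\mathcal S'(U)$, where $\Sigma=\mathrm{diag}(1,\sigma)$ and

$$
\mathcal S=\int\Big[\tfrac12\big(|u'|^2+|w'|^2+(1+\mu)|u|^2+9|w|^2\big)-\tfrac1{36}|u|^4-|uw|^2-\tfrac94|w|^4-\tfrac19\mathrm{Re}(\bar u^3w)\Big]dx. \tag{2}
$$

Here $\mu=(9-\alpha)/\alpha$. Gradients and orthogonality refer to the real $L^2$ product. We use the notation

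$$
W=\sqrt2\,\mathrm{sech}\,3x,\qquad \phi=\mathrm{sech}^{1/3}3x,\qquad m=\int\phi^2dx=\frac{\sqrt\pi\,\Gamma(1/3)}{3\,\Gamma(5/6)}, \tag{3}
$$

together with $\lambda=m\mu$ and $\tau=\mathrm{sgn}(9-\alpha)$. The pair $(0,W)$ is the one-wave soliton. The function $\phi$ solves $\phi''-\phi+2W^2\phi=0$, so it is a neutral mode of the first harmonic at $\alpha=9$. We write $W_j$ and $\phi_j$ for the translates centered at $x_j$.

An *$N$-chain* is a sequence of two-wave solitons such that, for fixed signs $s_j=\pm1$,

$$
\alpha\to9,\qquad x_{j+1}-x_j\to\infty,\qquad \Big\|U-\Big(0,\sum_{j=1}^Ns_jW_j\Big)\Big\|_{H^1}\to0. \tag{4}
$$

This is the precise meaning we give to a bifurcation from the family $S_N$ of Ref. [3]. We shall see that every gap $x_{j+1}-x_j$ is at least $\ln(1/|\mu|)-O(1)$. A chain is called *tight* if every gap is also at most $\ln(1/|\mu|)+O(1)$. Throughout, $N$ is fixed and constants may depend on it.

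Our tools are the Lyapunov–Schmidt method for multi-bump states [9] and the instability criterion of Jones and Grillakis [10].

## II. Results for the reduced problem

First we reduce the stationary equations to finitely many variables. The stability analysis needs phases, so we take $a_j\in\mathbb C$, $\theta_j\in\mathbb R$ and set

$$
V=\sum_{j=1}^N\Big(\tfrac3{\sqrt2}a_j\phi_j,\;e^{i\theta_j}W_j\Big),\qquad p_j=2^{5/3}e^{-(x_{j+1}-x_j)}. \tag{5}
$$

Let $Y$ be the real span of the $4N$ functions $(\phi_j,0)$, $(i\phi_j,0)$, $(0,e^{i\theta_j}W_j')$ and $(0,ie^{i\theta_j}W_j)$. The symbol $O_*$ denotes a bound that also holds after applying up to two of the derivatives $\delta\partial_{\mathrm{Re}\,a_j}$, $\delta\partial_{\mathrm{Im}\,a_j}$, $\partial_{x_j}$, $\partial_{\theta_j}$.

**Lemma 1.** *Let $\delta$ be small, $|\lambda|\le\delta$, $|a_j|<2\delta$ and $p_j<2\delta$. In an $H^1$ ball of radius independent of $\delta$ there is a unique $\eta\perp Y$ with $\mathcal S'(V+\eta)\in Y$. It depends smoothly on the parameters, and $\eta=O_*(\delta^2)$. The field $V+\eta$ is stationary exactly when $(a,\theta,x)$ is a critical point of*

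$$
F=\mathcal S(V+\eta)=N\mathcal S(0,W)+\tfrac92G+O_*(\delta^4|\ln\delta|), \tag{6}
$$

*where*

$$
G=\sum_{j=1}^N\Big[\tfrac\lambda2|a_j|^2-\tfrac29\mathrm{Re}(\bar a_j^3e^{i\theta_j})\Big]-\sum_{j=1}^{N-1}\Big[p_j\mathrm{Re}(a_j\bar a_{j+1})+\tfrac13p_j^3\cos(\theta_{j+1}-\theta_j)\Big]. \tag{7}
$$

*The restriction of $\mathcal S''(V+\eta)$ to $Y^\perp$ has a uniformly bounded inverse and exactly $N$ negative directions.*

*Proof.* At $\mu=0$ the Hessian at $(0,W)$ acts on $(\mathrm{Re}\,u,\mathrm{Im}\,u,\mathrm{Re}\,w,\mathrm{Im}\,w)$ as $\mathrm{diag}(\ell,\ell,\ell_+,\ell_-)$, with

$$
\ell=-\partial^2+1-2W^2,\qquad \ell_+=-\partial^2+9-27W^2,\qquad \ell_-=-\partial^2+9-9W^2 .
$$

The kernels of these operators are spanned by $\phi$, $W'$ and $W$. By Sturm's theorem there is just one negative eigenvalue, and it belongs to $\ell_+$.

The $5N$ translated and phase-rotated copies of these eigenfunctions are approximate eigenfunctions of $\mathcal S''(V)$. Take a partition $\sum\chi_j^2=1$ adapted to the humps, with $\sup|\chi_j'|=o(1)$. Up to $o(\|h\|^2)$, the form $\langle\mathcal S''(V)h,h\rangle$ is the sum of the one-hump forms evaluated on $\chi_jh$. It is therefore uniformly coercive on the orthogonal complement of the $5N$ functions. This proves the last assertion, with the inverse bounded from $H^{-1}$ to $H^1$, at $V$ and in a fixed small ball around it.

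Every term of $\mathcal S'(V)$ is bounded by a multiple of $|\mu u|$, $|u|^2$, $|a_j|\phi_jW_i$ or $W_iW_j$, with $i\ne j$. Derivatives of $\phi$ and $W$ are bounded by multiples of $\phi$ and $W$. Hence $\mathcal S'(V)=O_*(\delta^2)$ in $L^2$. The contraction principle and implicit differentiation give $\eta=O_*(\delta^2)$, and so $F=\mathcal S(V)+O_*(\delta^4)$.

The $4N$ derivatives of $V+\eta$ with respect to $(a,\theta,x)$ differ by $O(\delta)$ from a nearly orthogonal basis of $Y$. Thus $\nabla F=0$ is equivalent to $\mathcal S'(V+\eta)=0$.

It remains to expand $\mathcal S(V)$. On the whole line, and with derivatives,

$$
\phi=2^{1/3}e^x+O(e^{2x}),\qquad W=2\sqrt2e^{3x}+O(e^{4x}).
$$

The equations for $\phi$ and $W$ give

$$
\int2W^2\phi e^x=\big[(\phi-\phi')e^x\big]_{-\infty}^{\infty}=2^{4/3},\qquad \int9W^3e^{3x}=\big[(3W-W')e^{3x}\big]_{-\infty}^{\infty}=12\sqrt2 .
$$

Consequently,

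$$
\int2W_j^2\phi_j\phi_{j+1}=p_j+O_*(\delta^2),\qquad \int9W_j^3W_{j+1}=\tfrac32p_j^3+O_*(\delta^4). \tag{8}
$$

The terms of $\mathcal S(V)$ without $u$ equal

$$
N\mathcal S(0,W)-\sum_j\cos(\theta_{j+1}-\theta_j)\int9W_j^3W_{j+1}+O_*(\delta^4).
$$

In the terms quadratic in $u$ we use $|w|^2=\sum W_l^2+O_*(\delta^3)$ and

$$
\Big\langle\Big(-\partial^2+1-2\sum_lW_l^2\Big)\phi_i,\phi_j\Big\rangle=-\sum_{l\ne i}\int2W_l^2\phi_i\phi_j .
$$

Each integral on the right is $O_*(\delta^2)$ unless $l=j=i\pm1$, in which case Eq. (8) applies.

In the term containing $\mu$ and in the cubic term, overlaps of different humps cost a factor $O_*(\delta|\ln\delta|)$. The diagonal contributions are given by $\int\phi^2=m$ and $\int\phi^3W=2\sqrt2/3$. Finally, the term $|u|^4$ is $O_*(\delta^4)$. Adding these contributions gives Eqs. (6) and (7). ∎

By uniqueness, the construction respects translation, reflection and complex conjugation. In particular, if $a$ is real and $e^{i\theta_j}=s_j$, then $V+\eta$ is real and the derivatives of $F$ in $\mathrm{Im}\,a$ and $\theta$ vanish. If $a=0$, the contraction can be carried out in the invariant subspace $u=0$. Hence

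$$
a=0\quad\Longrightarrow\quad u\equiv0\ \text{ and }\ \partial_aF=0. \tag{9}
$$

The function $G$ is a *homogeneous* cubic in $(\lambda,a,p)$. The reason is that the third harmonic decays exactly three times faster than the first at $\alpha=9$. The interaction of neighboring humps is then as strong as the terms that fix each hump's amplitude, which is why these solitons are not bound states of independent humps.

For real configurations, the conditions $\partial_aG=\partial_xG=0$ read

$$
\lambda A_j=\tfrac23s_jA_j^2+P_{j-1}A_{j-1}+P_jA_{j+1},\qquad P_j\big(A_jA_{j+1}+s_js_{j+1}P_j^2\big)=0. \tag{10}
$$

Here $(A,P)$ stands for $(a,p)$ after a common rescaling with $\lambda$, and $P_0=P_N=0$. We allow $P_j=0$, since this may occur in a limit.

A *cluster* is a maximal run of sites joined by bonds with $P_j>0$. By the second equation, a site with $A_j=0$ is a cluster by itself, and we call it *empty*. On a nonempty cluster of $k$ sites put

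$$
A_j=v_j|v_j|,\qquad y_j=v_j^3,\qquad \epsilon_j=s_j\,\mathrm{sgn}\,v_j .
$$

Equations (10) then say that $P_j=|v_jv_{j+1}|$, that $\epsilon_{j+1}=-\epsilon_j$, and that $\lambda v=Jy$. Here $J=\frac23\epsilon+T$, where $\epsilon=\mathrm{diag}(\epsilon_j)$ and $(Ty)_j=y_{j-1}+y_{j+1}$, with zero values outside the cluster.

The substitution

$$
(\lambda,\;a_j,\;e^{i\theta_j})\mapsto\big(-\lambda,\;(-1)^ja_j,\;(-1)^{j+1}e^{i\theta_j}\big) \tag{11}
$$

changes $G$ into $-G$. Both sides of $\alpha=9$ are therefore governed by one lattice equation,

$$
\boxed{\,v_j=\tfrac23\epsilon_jv_j^3+v_{j-1}^3+v_{j+1}^3,\qquad \epsilon_{j+1}=-\epsilon_j,\qquad v_0=v_{k+1}=0.\,} \tag{12}
$$

Its solutions are the critical points of

$$
E(y)=\tfrac34\sum|y_j|^{4/3}-\tfrac12\langle Jy,y\rangle .
$$

We speak of *plus* and *minus* sites according to $\epsilon_j$, and denote their numbers by $k_\pm$. For a solution with no zero entry we put $D=\mathrm{diag}(v_j^{-2})$ and $g_j=y_jy_{j+1}$, and let $q$ be the number of negative $g_j$. We also set $f(t)=t-\frac23t^3$, so that $f(v_i)=(Ty)_i$ at plus sites. Since $(D-J)y=0$, every vector $\chi$ satisfies

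$$
\langle(D-J)y\chi,y\chi\rangle=\sum g_j(\chi_{j+1}-\chi_j)^2, \tag{13}
$$

where $y\chi$ is the entrywise product.

**Lemma 2.** *The matrix $J$ is invertible, and Eq. (12) has at most $3^k$ solutions for each $\epsilon$. A solution with no zero entry has $q\le k_+-1$, and it has $q=0$ if $k\le3$.*

*Proof.* The matrices $\epsilon$ and $T$ anticommute, so $J^2=\frac49+T^2>0$. Equation (12) thus reads $v_j^3=(J^{-1}v)_j$. On its solution set, every polynomial equals one of degree at most two in each variable. This bounds the number of solutions by $3^k$.

By Eq. (13), $D-J$ has $q+1$ nonpositive eigenvalues. It is positive definite on vectors supported on minus sites, so $q+1\le k_+$.

For $k\le3$ this leaves only the case $\epsilon=(+,-,+)$. Take $v_2>0$. Then $f(v_1)=f(v_3)>0$, so each of $v_1,v_3$ lies in $(0,\sqrt{3/2})$ or below $-\sqrt{3/2}$. If either were negative, we would have $y_1+y_3<0$. This contradicts $y_1+y_3=v_2+\frac23y_2$. ∎

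Every solution is therefore isolated and has an *index*, the local Brouwer degree of $\nabla E$. We can now pass between solitons and the lattice in both directions.

**Theorem 1.**

*(a) Far enough along any $N$-chain, $\alpha\ne9$ and the solitons are those of Lemma 1. Moreover, $(a,p)/|\lambda|$ is bounded, and each of its limit points $(A,P)$ solves Eqs. (10) with $\lambda=\tau$ and $A\neq0$.*

*(b) Every tight chain has a subsequence along which*

$$
\begin{gathered}
u=\tfrac3{\sqrt2}\,m|\mu|\sum_j\tau^jv_j|v_j|\,\phi_j+o(\mu),\qquad s_j=\tau^{j+1}\epsilon_j\,\mathrm{sgn}\,v_j,\\
x_{j+1}-x_j=\ln\frac{2^{5/3}}{m|\mu|\,|v_jv_{j+1}|}+o(1),
\end{gathered} \tag{14}
$$

*where $v$ solves Eq. (12) with $k=N$ and has no zero entry.*

*(c) Conversely, each such $v$ of nonzero index yields solitons obeying Eqs. (4) and (14) for all small $\mu$ of either sign. If the Hessian of $E$ at $y$ is invertible, these solitons are unique up to translation and form a smooth branch on each side of $\alpha=9$.*

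*Proof.* By the implicit function theorem, we can shift the $x_j$ by $o(1)$ and choose real $a_j\to0$ so that $U-V\perp Y$. Lemma 1 then identifies $U$ with $V+\eta$, and $a\ne0$ by Eq. (9).

Take $\delta=\max(|\lambda|,|a_j|,p_j)$. By Eq. (6), any limit point $(\lambda_*,A,P)$ of $(\lambda,a,p)/\delta$ is a nonzero solution of Eqs. (10). If $\lambda_*=0$, the invertibility of $J$ forces all clusters to be empty. Then $A=P=0$, which is impossible. So $|\lambda|$ is comparable to $\delta$, and we may normalize by $|\lambda|$ instead.

Suppose that $A=0$. Then $P=0$, and $\partial_a^2F=\frac92\lambda(I+o(1))$ on the segment from $0$ to $a$. But $\partial_aF$ vanishes at both ends of this segment, so $a=0$. This contradiction proves (a).

In a tight chain all $P_j$ are positive, so there is a single cluster. This gives (b), with Eq. (11) used when $\tau=-1$.

For (c), fix the signs $s_j$ by Eq. (14). Regard $\frac29|\lambda|^{-3}[F-N\mathcal S(0,W)]$ as a function of the real variables $(A,P)=(a,p)/|\lambda|$. On compact subsets of $\{P_j>0\}$ it converges in $C^2$ to $G$ with $\lambda=\tau$.

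By Eq. (11) it suffices to examine $G$ for $\tau=1$. Near the point in question, $G$ has a nondegenerate critical point in $P$ at $P_j=|A_jA_{j+1}|^{1/2}$, where its value is $\frac23E(y)$. Eliminating nondegenerate variables preserves nondegeneracy and changes the local degree at most by a sign. Existence now follows from the stability of the degree. In the nondegenerate case, uniqueness and smoothness follow from the implicit function theorem. ∎

The same argument applies within reflection-symmetric configurations, where it produces even solitons.

## III. Results for soliton families

The simplest multi-humped family has $N=2$. Up to reflection, $\epsilon=(+,-)$. The ratio $r=v_2/v_1$ is positive by Lemma 2, and Eq. (12) gives

$$
v_1^2\big(\tfrac23+r^3\big)=1,\qquad (r^2+1)\big(r^2+\tfrac23r-1\big)=0 .
$$

Therefore

$$
v_1^2=\tfrac3{13}(\sqrt{10}+1),\qquad v_2^2=\tfrac3{13}(\sqrt{10}-1),\qquad v_1v_2=\tfrac9{13}. \tag{15}
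$$

The Hessian $\frac13(D-3J)$ of $E$ has negative determinant, because $v_1^{-2}<2$. Up to translation, sign and reflection, there is thus exactly one tight two-humped branch on each side of $\alpha=9$. The ratio of its first-harmonic peak heights tends to $(11-2\sqrt{10})/9\approx0.52$. Its gap is

$$
x_2-x_1=\ln\frac{13\cdot2^{5/3}}{m|\alpha-9|}+o(1).
$$

Next consider even solitons with $N=3$. Here $v_1=v_3=rv_2$ with $r>0$, and

$$
v_2^2\big(\tfrac23\epsilon_2+2r^3\big)=1,\qquad 6r^4+2\epsilon_2(r^3+r)-3=0 .
$$

By Descartes' rule the quartic has exactly one positive root for each $\epsilon_2$, and this root is simple. It gives $v_2^2>0$. This is clear for $\epsilon_2=1$, and for $\epsilon_2=-1$ it follows from $r(2r^3-\frac23)=1+\frac23r^3$.

Up to translation and sign there are therefore exactly four tight even branches. Two lie in $\alpha<9$ and have alternating $s_j$, and two lie in $\alpha>9$ and have equal $s_j$. This matches the four branches computed in Ref. [3].

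Two further observations of Ref. [3] follow for all tight chains. First, the relative sign of $u$ and $w$ alternates from hump to hump, so every second hump has the sign that an isolated hump cannot have. Second, for $\alpha>9$ the sequence $s_j$ changes sign only $q\le\lceil N/2\rceil-1$ times, so it never alternates fully.

We now turn to arbitrary $N$. Call a nonempty set $B\subset\{1,\dots,N\}$ *admissible* if any two of its elements differ by an even number not less than 6. Let $b_N$ be the number of admissible sets.

**Theorem 2.** *Let $N\ge2$. For every $\alpha\ne9$ sufficiently close to $9$ there are at least $b_N>1.21^N$ two-wave solitons, distinct up to translation and sign, which form tight $N$-chains as $\alpha\to9$.*

*If $N$ is even, all of them are asymmetric, that is, neither even nor odd about any point. The same holds far enough along any $N$-chain with even $N$. If $N$ is odd, both even and asymmetric solitons occur.*

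*Proof.* For each admissible $B$ we construct a positive solution of Eq. (12) with index $\pm1$. Labeling solutions by a choice of branch at each site is an idea familiar from anti-integrable limits [11]. Equation (12) has no small parameter, so we use explicit bounds instead.

Choose $\epsilon$ so that $B$ consists of plus sites, and let $\rho(j)$ be the distance from $j$ to $B$. We take the $y_j\ge0$ at minus sites as unknowns and confine them to the compact polytope

$$
y_j\le\tfrac1{64}\ \ \text{if }\rho(j)\ge3,\qquad (Ty)_i\le f(\tfrac45)\ \ \text{if }i\in B,\qquad (Ty)_i\le f(\tfrac12)=\tfrac5{12}\ \ \text{if }\rho(i)=2. \tag{16}
$$

At all other plus sites, $(Ty)_i\le\frac1{32}$ automatically.

At each plus site we solve $f(v_i)=(Ty)_i$. We take $v_i\in[\frac45,\sqrt{3/2}]$ if $i\in B$, and $v_i\in[0,\frac12]$ otherwise. The derivative $f'$ does not vanish on either interval, and $y_i\le\frac18$ at plus sites outside $B$. Substitution turns $E$ into a $C^1$ function $\hat E$ on the polytope, with

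$$
\partial_j\hat E=y_j^{1/3}+\tfrac23y_j-y_{j-1}-y_{j+1}.
$$

Consider a minimizer of $\hat E$. Decreasing a positive coordinate never leaves the polytope, so $\partial_j\hat E\le0$ whenever $y_j>0$. This excludes equality in each of the constraints (16), as follows.

1. Suppose that $y_j=\frac1{64}$ with $\rho(j)\ge3$. Neither neighbor of $j$ is in $B$, so $\partial_j\hat E>\frac14-\frac18-\frac18=0$.

2. Suppose that $(Ty)_i=f(\frac45)>0.45$ with $i\in B$. Then $y_i=0.512$, and some neighbor $j$ has $y_j>0.6^3$. The other neighbor of $j$ is not in $B$, so $\partial_j\hat E>0.6+0.144-0.512-0.125>0$.

3. Suppose that $(Ty)_i=\frac5{12}$ with $\rho(i)=2$. One neighbor $j$ is adjacent to some $b\in B$. The other neighbor, if present, has $\rho=3$ by admissibility. Hence $y_j\ge\frac5{12}-\frac1{64}>0.4$. Since $f(v_b)\ge y_j>f(0.93)$, we get $y_b<0.93^3<0.81$. Thus $\partial_j\hat E>0.73+0.26-0.81-0.125>0$.

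No upper constraint is therefore active. If some $y_j=0$, minimality requires $\partial_j\hat E\ge0$, so $y_{j\pm1}=0$. These neighbors then lie outside $B$, and their equations give $y_{j\pm2}=0$. Repeating the argument, we reach a site of $B$ with $y=0$, which is impossible.

The minimizer is thus interior and gives a positive solution of Eq. (12). By Lemma 2 it is an isolated critical point of $\hat E$, and as a minimum it has degree $1$. The eliminated variables are nondegenerate, so its index for $E$ is $\pm1$. Theorem 1(c) now supplies the solitons.

We can recover $B$ from the soliton as $\{j:\tau s_jA_j>\frac12\}$. Different sets therefore give different solitons.

To count the sets, let $t_n$ be the number of subsets of $\{1,\dots,n\}$ whose elements differ by at least 3. Then $t_0,t_1,t_2=1,2,3$ and

$$
t_n=t_{n-1}+t_{n-3},\qquad b_N=t_{\lceil N/2\rceil}+t_{\lfloor N/2\rfloor}-2 .
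$$

The number $\gamma=1.21^2$ satisfies $\gamma^3<\gamma^2+1$. By induction $t_n>\gamma^n$ for $n\ge1$, and so $b_N>1.21^N$.

It remains to discuss symmetry. Every soliton satisfies the first integral

$$
|U'|^2=(1+\mu)u^2+9w^2+O(|U|^4).
$$

If $U$ were odd about $x_0$, this would give $U(x_0)=U'(x_0)=0$, and hence $U\equiv0$. If $U$ is even about $x_0$, it gives $|U(x_0)|\ge c>0$. By Eq. (4), $x_0$ then lies within a bounded distance of one hump. The reflection pairs off the other humps, so $N$ is odd.

For odd $N$, the set $B=\{1\}$ gives an asymmetric soliton. The set $B=\{(N+1)/2\}$ gives an even one if the minimization and the degree argument are carried out among symmetric configurations. ∎

The statement for even $N$ contains the conjecture of Ref. [3].

## IV. Results for stability

At a soliton, the Hessian $\mathcal L=\mathcal S''(U)$ splits into operators $L_+$ and $L_-$. They act on the real part $X_+$ and the imaginary part $X_-$ of a perturbation. Modes proportional to $e^{\Lambda z}$ satisfy

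$$
L_+X_+=-\Lambda\Sigma X_-,\qquad L_-X_-=\Lambda\Sigma X_+ . \tag{17}
$$

**Theorem 3.** *Let $N\ge1$ and $\sigma>0$. Far enough along any $N$-chain, tight or not, Eqs. (17) have an eigenvalue with $\mathrm{Re}\,\Lambda>0$.*

It suffices to prove this along subsequences on which $\tau$ is constant and $(a,p)/|\lambda|\to(A,P)$, as in Theorem 1(a). We write $n_-$ and $n_{\le0}$ for the numbers of negative and nonpositive eigenvalues. We first recall the Jones–Grillakis criterion [10], with a short proof of the form we need.

**Lemma 3.** *If $n_-(L_+)>n_{\le0}(L_-)$, then Eqs. (17) have an eigenvalue $\Lambda>0$.*

*Proof.* Replacing $L_\pm$ by $\Sigma^{-1/2}L_\pm\Sigma^{-1/2}$, we may assume $\Sigma=I$. Let $R_t$ be the compression of $L_++tL_-^{-1}$ to $(\ker L_-)^\perp$. For $t\ge0$ its essential spectrum lies above a positive constant. By hypothesis, $n_-(R_0)>n_-(L_-)$.

On the positive spectral subspace of $L_-$ we have $R_t\ge2\sqrt t-\|L_+-L_-\|$. Hence $n_-(R_t)\le n_-(L_-)$ for large $t$, and $R_t$ has a null vector $X_+$ at some $t=\Lambda^2>0$. This means that

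$$
L_+X_++\Lambda^2L_-^{-1}X_+=h\in\ker L_- .
$$

Then $X_-=\Lambda L_-^{-1}X_+-h/\Lambda$ completes a solution of Eqs. (17). ∎

The main ingredient in verifying the criterion is the following property of the lattice.

**Lemma 4.** *For a solution of Eq. (12) with no zero entry, the matrix $K=D+\frac23\epsilon-T$ satisfies $n_{\le0}(K)\le2q$.*

*Proof.* Call a minus site $j$ *good* if $v$ has constant sign on those of the sites $j-2,\dots,j+2$ that exist. Each sign change spoils at most two minus sites. It is therefore enough to show that $K$ is positive definite on vectors $\xi$ that vanish at all spoiled minus sites.

Put $h(y)=(|y|^{-2/3}+\frac23)^{-1}$, $h(0)=0$ and $h_j=h(y_j)$. At plus sites $i$ and minus sites $j$ we have

$$
K_{ii}=\frac1{h_i},\qquad (Ty)_i=\Big(\frac1{h_i}-\frac43\Big)y_i,\qquad K_{jj}=\frac1{h_j}-\frac43,\qquad (Ty)_j=\frac{y_j}{h_j}.
$$

Completing the squares in the plus variables leaves the form

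$$
\sum_jK_{jj}\xi_j^2-\sum_ih_i(T\xi)_i^2 .
$$

Only plus sites next to a good site contribute to the second sum. Around such a site $y$ has constant sign, so the Cauchy–Schwarz inequality gives

$$
h_i(T\xi)_i^2\le h_i(Ty)_i\sum_{j=i\pm1}\frac{\xi_j^2}{y_j}=\Big(1-\frac43h_i\Big)y_i\sum_{j=i\pm1}\frac{\xi_j^2}{y_j}.
$$

The remaining form is thus at least

$$
\frac43\sum_{j\ \rm good}\Big(\frac{h_{j-1}y_{j-1}+h_{j+1}y_{j+1}}{y_j}-1\Big)\xi_j^2. \tag{18}
$$

Fix a good site, say with $y_j>0$. It has a neighbor $i$, because $k_+\ge1$. Then

$$
y_j\le f(v_i)\le\max_{t>0}f(t)=\sqrt2/3 .
$$

It follows that $v_j^2<\frac34$, that is, $h_j<\frac12$. The mean $\bar y=\frac12(Ty)_j=y_j/(2h_j)$ therefore exceeds $y_j$.

The function $yh(y)$ is convex for $y\ge0$. Indeed, its derivative $\frac53h-\frac49h^2$ increases with $h\in[0,\frac32)$, and $h$ increases with $y$. Hence

$$
h_{j-1}y_{j-1}+h_{j+1}y_{j+1}\ge2\bar y\,h(\bar y)=y_j\,\frac{h(\bar y)}{h(y_j)}>y_j .
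$$

Every coefficient in Eq. (18) is positive. ∎

*Proof of Theorem 3.* Let $\mathcal T$ be the span of the $4N$ derivatives of $V+\eta$ with respect to $(a,\theta,x)$. Differentiating $\mathcal S'(V+\eta)\in Y$ at a soliton gives $\mathcal L\mathcal T\subset Y$. So $\mathcal T$ and $Y^\perp$ are complementary and $\mathcal L$-orthogonal, and the form of $\mathcal L$ on $\mathcal T$ is $F''$.

By conjugation symmetry, $F''$ splits into a block $F_+''$ in $(\mathrm{Re}\,a,x)$ and a block $F_-''$ in $(\mathrm{Im}\,a,\theta)$. The $N$ negative directions in $Y^\perp$ come from $\ell_+$ and are real. Thus

$$
n_-(L_+)=N+n_-(F_+''),\qquad n_{\le0}(L_-)=n_{\le0}(F_-'').
$$

After rescaling, $F_\pm''$ converge to the corresponding Hessians of $G$. Each of these is a direct sum of forms $Q_\pm$ belonging to the clusters. Strictly negative and strictly positive directions persist under small perturbations, so eventually

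$$
n_-(L_+)-n_{\le0}(L_-)\ge\sum_{\rm clusters}e,\qquad e=k+n_-(Q_+)-n_{\le0}(Q_-). \tag{19}
$$

No nondegeneracy is needed here. For an empty cluster $Q_\pm=\mathrm{diag}(\tau,0)$, and $e=0$.

Consider a nonempty cluster with $\tau=1$. Perturb $A_j$, $P_j$ and $\theta_j$ to $A_j(1+\xi_j)e^{i\psi_j}$, $P_je^{\beta_j}$ and $\theta_j+\vartheta_j$. With $\Delta$ denoting the forward difference, Eq. (7) gives

$$
\begin{aligned}
Q_+&=\sum\big(v_j^{-2}-\tfrac43\epsilon_j\big)y_j^2\xi_j^2-2\sum g_j\big[\xi_j\xi_{j+1}+\beta_j(\xi_j+\xi_{j+1})-\beta_j^2\big],\\
Q_-&=\tfrac29\sum\epsilon_jy_j^2(\vartheta_j-3\psi_j)^2+\sum g_j\big[(\Delta\psi_j)^2-\tfrac13(\Delta\vartheta_j)^2\big].
\end{aligned}
$$

Put $\chi=\psi-\vartheta/3$. Completing squares and using Eqs. (12) and (13), we obtain

$$
\begin{aligned}
Q_+&=2\sum g_j\big(\beta_j-\tfrac12\xi_j-\tfrac12\xi_{j+1}\big)^2+\tfrac12\langle(D-3J)y\xi,y\xi\rangle,\\
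Q_-&=-2\sum g_j\big(\Delta\psi_j-\tfrac32\Delta\chi_j\big)^2+\tfrac32\langle Ky\chi,y\chi\rangle .
\end{aligned} \tag{20}
$$

Each line involves $2k-1$ independent variables. The remaining direction is null and corresponds to a translation or a phase rotation of the cluster.

*The case $\alpha<9$.* Since $\langle(D-3J)y,y\rangle=-2\sum v_j^4<0$, we have $n_-(Q_+)\ge q+1$. By Lemma 4,

$$
n_{\le0}(Q_-)\le1+(k-1-q)+2q=k+q .
$$

So $e\ge1$ for every nonempty cluster. At least one cluster is nonempty, and Lemma 3 applies.

*The case $\alpha>9$, when every nonempty cluster has $k\ge2$.* By Eq. (11), both forms (20) change sign. The matrix $D-3J$ is positive definite on vectors supported on minus sites. Therefore

$$
n_-(Q_+)\ge(k-1-q)+k_-,\qquad n_{\le0}(Q_-)\le1+q+k .
$$

With Lemma 2 this gives

$$
e\ge k+k_--2q-2\ge2k_--k_+ .
$$

The last number is positive unless $(k_+,k_-)=(2,1)$. In that case $q=0$, and the middle expression equals 2. Again Lemma 3 applies.

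*The case $\alpha>9$, when some nonempty cluster has $k=1$.* Here the count is inconclusive, and we locate an eigenvalue directly. Write Eqs. (17) as $(\mathcal L+\Lambda\mathcal J)X=0$, with $\mathcal J(X_+,X_-)=(\Sigma X_-,-\Sigma X_+)$. Put $\Lambda=|\mu|\zeta$, with $\zeta$ in a bounded subset of $\mathbb C$.

Let $\Pi$ be the orthogonal projection onto $Y^\perp$. By Lemma 1, $\Pi(\mathcal L+\Lambda\mathcal J)$ has a uniformly bounded inverse $\mathcal R$ on the complexification of $Y^\perp$, analytic in $\Lambda$. Eliminating that component shows that $\Lambda$ is an eigenvalue exactly when the bilinear form

$$
M(t,t')=\langle\mathcal Lt',t\rangle+\Lambda\langle\mathcal Jt',t\rangle+\Lambda^2\langle\mathcal R\Pi\mathcal Jt',\Pi\mathcal Jt\rangle
$$

is singular on $\mathcal T$.

In $\mathcal T$, the $a$-derivatives equal those of $V$ up to $O(\mu)$. The $(x,\theta)$-derivatives equal those of $V$ up to $O(\mu^2)$. The $a$-block of $M$ is therefore

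$$
\tfrac92|\lambda|\begin{pmatrix}H_+&\zeta I\\-\zeta I&H_-\end{pmatrix}+o(\mu),\qquad H_\pm=\tau I\mp\tfrac43\,\mathrm{diag}(s_jA_j)-\hat P,
$$

where the only nonzero entries of $\hat P$ are $\hat P_{j,j+1}=\hat P_{j+1,j}=P_j$. The mixed blocks are $O(\mu^2)$.

In the $(x,\theta)$-block the first two terms of $M$ are $O(\mu^3)$, because $\int W_i'W_j=O(\mu^2)$ for all $i,j$. To evaluate the third term we use

$$
\ell_-(xW)=-2W',\qquad \ell_+(W+xW')=-18W .
$$

These identities show that it equals $\Lambda^2[C+o(1)]$. Here $C$ is diagonal, with entries $\frac14\sigma^2\|W\|_{L^2}^2$ for positions and $-\frac1{36}\sigma^2\|W\|_{L^2}^2$ for phases.

Divide the $a$-rows and $a$-columns by $|\mu|^{1/2}$, and the other rows and columns by $|\mu|$. The determinant then converges, locally uniformly in $\zeta$, to a nonzero multiple of

$$
\zeta^{4N}\det(H_+H_-+\zeta^2I). \tag{21}
$$

A nonempty one-site cluster has $s_jA_j=\frac32\tau$. It contributes the decoupled entries $H_+=-\tau$ and $H_-=3\tau$, and hence the factor $\zeta^2-3$. By Hurwitz's theorem there is an eigenvalue $\Lambda=(\sqrt3+o(1))|\mu|$. ∎

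The derivation of Eq. (21) is valid for every chain, so it also yields growth rates. For the two-humped solitons (15), the nonzero roots satisfy

$$
(13\zeta)^4+148(13\zeta)^2-7680=0 .
$$

On both sides of the bifurcation, and for every $\sigma$, these solitons have the unstable eigenvalue

$$
\Lambda=\Big(\tfrac1{117}\sqrt{\sqrt{13156}-74}+o(1)\Big)|\alpha-9|\approx0.055\,|\alpha-9| .
$$

## V. Conclusion

We have given a rigorous account of the nonlocal bifurcation at $\alpha=9$. At this mismatch the one-wave soliton acquires a neutral first-harmonic mode, and the decay rates of the two harmonics are in the ratio $1:3$. Together these facts lead to the lattice equation (12), which governs both sides of the bifurcation.

This goes beyond the numerical findings of Ref. [3] in three respects. (i) The bifurcation occurs for every number of humps, with the asymptotics (14). (ii) The number of bifurcating solitons grows at least exponentially with $N$, and the conjectured asymmetric solitons exist for every even $N$. (iii) All the bifurcating solitons are born unstable, even those that are not bound states of one-humped solitons.

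The results are local in $\alpha$, and the neighborhood of $\alpha=9$ depends on $N$. They do not exclude stabilization farther along a branch, which has been observed numerically in a saturable model [5]. Chains that are not tight are covered by Theorems 1(a) and 3, but we have not enumerated them. In particular, the total count $2^{(N+1)/2}$ of even branches proposed in Ref. [3] is neither proved nor disproved here. The jump bifurcation and the bulk geometry of Ref. [3] are also outside the present analysis.

## References

[1] R. A. Sammut, A. V. Buryak, and Yu. S. Kivshar, Opt. Lett. **22**, 1385 (1997); J. Opt. Soc. Am. B **15**, 1488 (1998).

[2] F. Oliveira and A. Pastor, arXiv:1810.08231; M. Colin and T. Watanabe, *Stable standing waves for a Schrödinger system with nonlinear $\chi^3$ response*, J. Math. Phys. (2023); A. Ramadan and A. G. Stefanov, *On the stability of solitary waves in the NLS system of the third-harmonic generation*, Anal. Math. Phys. (2024).

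[3] K. Y. Kolossovski, A. V. Buryak, V. V. Steblina, A. R. Champneys, and R. A. Sammut, Phys. Rev. E **62**, 4309 (2000); arXiv:nlin/0005004.

[4] J. Yang, Stud. Appl. Math. **100**, 127 (1998).

[5] A. R. Champneys and J. Yang, Nonlinearity **15**, 2165 (2002); arXiv:nlin/0209025.

[6] B. Sandstede, C. K. R. T. Jones, and J. C. Alexander, Physica D **106**, 167 (1997); A. C. Yew, Indiana Univ. Math. J. **49**, 1079 (2000); J. Differential Equations **173**, 92 (2001).

[7] D. E. Pelinovsky and J. Yang, Stud. Appl. Math. **115**, 109 (2005).

[8] S. Bakrani, J. S. W. Lamb, and D. Turaev, arXiv:2008.01911; S. Bakrani, arXiv:2611.31846.

[9] A. Floer and A. Weinstein, J. Funct. Anal. **69**, 397 (1986); Y.-G. Oh, Commun. Math. Phys. **131**, 223 (1990).

[10] C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8\***, 119 (1988); M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).

[11] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).
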